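\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\avk}{\langle k\rangle}
\newcommand{\avv}{\langle v\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Half-space problem on the Boltzmann equation]
{Half-space problem on the Boltzmann equation: a short proof of stability and Gevrey regularity}
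\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.-X.~Chen, J.-L.~Chen and R.-J.~Duan proved that the Maxwellian at rest is stable for the hard-sphere Boltzmann equation in $\R^2\times\R^+$ with diffuse reflection. Small perturbations decay almost as fast as solutions of the two-dimensional heat equation, and they keep their tangential analytic and Gevrey regularity. We give a short, self-contained proof. For the macroscopic estimate we extend the solution evenly across the wall, note that the jump is measured by the boundary dissipation, and take the Fourier transform in time and space. The estimate then reduces to the fact that a product of nonzero polynomials is nonzero. No moment equations or elliptic problems are needed. Gevrey regularity follows from one scalar recursion, in which the collision kernel is differentiated only once.
\end{abstract}

\maketitle
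\tableofcontents

\section{Introduction}

We study a gas of hard spheres that fills $\Omega=\R^2\times\R^+$, is reflected diffusely by the wall, and is in equilibrium at rest far from it:
\begin{equation}\label{op}
\begin{cases}
\p_tF+v\cdot\nabla_xF=Q(F,F),\\
F(v)=c_\mu\mu(v)\int_{u_3<0}F(u)|u_3|\dd u\quad\text{for }x_3=0,\ v_3>0,\\
F|_{t=0}=F_0,\qquad F\to\mu\ \text{ as }x_3\to\infty.
\end{cases}
\end{equation}
Here $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, $c_\mu=\sqrt{2\pi}$, and
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')G(v')-F(u)G(v)]\dd\omega\dd u,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. Put
\begin{align*}
\cT^+(f,g,h)&=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,h(u)f(u')g(v')\dd\omega\dd u,\\
\cT^-(f,g,h)&=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,h(u)f(u)g(v)\dd\omega\dd u,
\end{align*}
and let $\Gamma^\pm(f,g)=\cT^\pm(f,g,\sqrt\mu)$ and $\Gamma=\Gamma^+-\Gamma^-$. For $F=\mu+\sqrt\mu f$ the equation and the wall condition become
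\begin{equation}\label{feq}
\p_tf+v\cdot\nabla_xf+\cL f=\Gamma(f,f),\qquad f=P_\gamma f\quad\text{for }x_3=0,\ v_3>0,
\end{equation}
where
\[
\cL f=-\Gamma(\sqrt\mu,f)-\Gamma(f,\sqrt\mu),\qquad
P_\gamma f=c_\mu\sqrt{\mu(v)}\int_{u_3<0}f(u)\sqrt{\mu(u)}\,|u_3|\dd u.
\]

Much of the half-space theory concerns steady boundary layers. Bardos, Caflisch and Nicolaenko \cite{BCN} solved the linear Milne and Kramers problems. Ukai, Yang and Yu constructed nonlinear layers when the far-field Mach number is not $0$ or $\pm1$ \cite{UYY1}, and proved their stability when it is below $-1$ \cite{UYY2}. Three-dimensional perturbations are treated in \cite{SSZ}, and steady layers at a diffuse wall in \cite{HW}. In \eqref{op} the Mach number is zero and the steady state is $\mu$ itself. No background flow carries a perturbation to the wall. H.-X.~Chen, J.-L.~Chen and Duan \cite{CCD} showed that diffusion in the two tangential directions is enough to give global solutions, and that these solutions propagate tangential regularity.

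This paper gives a shorter proof of their two theorems. The only results on the Boltzmann equation that we quote are the classical properties of the collision operator listed in Section \ref{sec:coll}.

Section \ref{sec:main} states the theorems and describes earlier work and the method. Section \ref{sec:prelim} treats the collision operator and the damped transport equation. Global well-posedness and decay are proved in Section \ref{sec:gwp}, and regularity in Section \ref{sec:gev}.

\section{Main results}\label{sec:main}

Write $x_\parallel=(x_1,x_2)$, $v_\parallel=(v_1,v_2)$ and $\hat f=\int_{\R^2}e^{-ik\cdot x_\parallel}f\dd x_\parallel$. With
\[
D_k=\p_t+ik\cdot v_\parallel+v_3\p_{x_3},\qquad
\hat\Gamma(\hat f,\hat g)(k)=\frac1{(2\pi)^2}\int_{\R^2}\Gamma\big(\hat f(k-\ell),\hat g(\ell)\big)\dd\ell,
\]
the problem reads
\begin{equation}\label{fk}
(D_k+\cL)\hat f=\hat\Gamma(\hat f,\hat f),\qquad
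\hat f=P_\gamma\hat f\quad\text{for }x_3=0,\ v_3>0,\qquad \hat f|_{t=0}=\hat f_0.
\end{equation}
Solutions are mild: they satisfy Duhamel's formula along characteristics (Section \ref{sec:transport}). Since the data are only in $L^2\cap L^\infty$ in $x_3$, the condition at infinity is understood as square integrability in $x_3$.

Fix $w(v)=e^{\theta|v|^2}$ with $0<\theta<1/8$. In a mixed norm the rightmost norm is taken first, and $L^q_T$ means $L^q(0,T)$ in time. The first result is \cite[Theorem 1]{CCD}.

\begin{theorem}\label{thm1}
Let $2<p\le\infty$ and $1<\sigma<2(1-1/p)$. There are $\delta_0>0$ and $C>0$ with the following property. Suppose that $F_0=\mu+\sqrt\mu f_0\ge0$ and
\[
\|\hat f_0\|_{Y^0}:=\|\hat f_0\|_{L^1_kL^2_{x_3,v}}+\|w\hat f_0\|_{L^1_kL^\infty_{x_3,v}}+\|\hat f_0\|_{L^p_kL^2_{x_3,v}}<\delta_0.
\]
Then \eqref{fk} has exactly one global solution such that, for all $T>0$,
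\begin{equation}\label{est1}
\|(1+t)^{\sigma/2}\hat f\|_{L^1_kL^\infty_TL^2_{x_3,v}}
+\|(1+t)^{\sigma/2}w\hat f\|_{L^1_kL^\infty_{T,x_3,v}}
+\|\hat f\|_{L^p_kL^\infty_TL^2_{x_3,v}}\le C\|\hat f_0\|_{Y^0}.
\end{equation}
This solution satisfies $F=\mu+\sqrt\mu f\ge0$.
\end{theorem}

For the regularity theorem, let $\p^\alpha=\p_{v_1}^{\alpha_1}\p_{v_2}^{\alpha_2}$, and let $\nu_0>0$ be a constant such that the collision frequency satisfies $\nu(v)\ge\nu_0\avv$. As in \cite{CCD}, define
\[
L_{\rho,m,n}=\frac{(16/\nu_0)^m\rho^{m+n+1}(m+2)^2(n+2)^2}{(m+n)!\,n!}
\]
and
\[
\|h\|_{X_\rho}=\sup_{m,\alpha}L_{\rho,m,|\alpha|}\|w\avk^m\p^\alpha\hat h\|_{L^1_kL^\infty_{x_3,v}}
+\sup_mL_{\rho,m,0}\Big(\|\avk^m\hat h\|_{L^1_kL^2_{x_3,v}}+\|\avk^m\hat h\|_{L^p_kL^2_{x_3,v}}\Big).
\]

\begin{theorem}\label{thm2}
Fix any $\rho_*>0$. There are $\delta_1>0$ and $C>0$, depending only on $p,\sigma,\theta,\nu_0,\rho_*$, with the following property. If $0<\rho\le\rho_*$, and if $f_0$ is as in Theorem \ref{thm1} and $\|f_0\|_{X_\rho}\le\delta_1\rho$, then for all $T>0$
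\begin{multline}\label{est2}
\sup_mL_{\rho,m,0}\Big(\|(1+t)^{\sigma/2}\avk^m\hat f\|_{L^1_kL^\infty_TL^2_{x_3,v}}+\|\avk^m\hat f\|_{L^p_kL^\infty_TL^2_{x_3,v}}\Big)\\
+\sup_{m,\alpha}L_{\rho,m,|\alpha|}\|(1+t)^{\sigma/2}w\avk^m\p^\alpha\hat f\|_{L^1_kL^\infty_{T,x_3,v}}\le C\|f_0\|_{X_\rho}.
\end{multline}
In particular $f$ is analytic in $x_\parallel$ and of Gevrey class $2$ in $v_\parallel$:
\begin{equation}\label{est3}
\|(1+t)^{\sigma/2}w\avk^m\p^\alpha\hat f\|_{L^1_kL^\infty_{T,x_3,v}}\le C_\rho^{m+|\alpha|+1}\,m!\,(|\alpha|!)^2.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2]{CCD} the radius $\rho$ must be small, and the hypothesis is written $\|f_0\|_{X_\rho}<\delta_0$ with no dependence on $\rho$ displayed. The threshold obtained there does depend on $\rho$, because the proof of the product estimate \cite[Lemma 3]{CCD} produces a factor $\rho^{-1}$. Theorem \ref{thm2} makes this dependence explicit and allows every radius. We do not claim a threshold that is uniform as $\rho\to0$.
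\end{remark}

\begin{remark}
Smallness in $X_\rho$ can be dropped if the radius is allowed to decrease. For $0<s\le1$, separating the terms with $m=|\alpha|=0$ gives
\[
(s\rho)^{-1}\|f_0\|_{X_{s\rho}}\le16\|\hat f_0\|_{Y^0}+s\rho^{-1}\|f_0\|_{X_\rho}.
\]
Take $\rho_*=1$, and reduce $\delta_0$ so that $16\delta_0<\delta_1$. If $f_0$ is as in Theorem \ref{thm1} and $\|f_0\|_{X_\rho}$ is merely finite, then Theorem \ref{thm2} applies with radius $s\rho$ for all small $s$. So a bound of the form \eqref{est3} holds for all such data.
\end{remark}

\subsection{Literature}

The norms of Theorem \ref{thm1} come from the Wiener algebra method of Duan, Liu, Sakamoto and Strain \cite{DLSS} and its $L^1_k\cap L^p_k$ version by Duan, Sakamoto and Ueda \cite{DSU}. Chen, Duan and Zhang \cite{CDZ} adapted them to an infinite layer with diffuse walls; see \cite{CDL} for the spectrum of that problem. The proof of Theorem \ref{thm1} in \cite{CCD} transfers the macroscopic, time-weighted and $L^\infty$ estimates of \cite{CDZ} to the half-line. Its macroscopic estimate uses the dual method of Esposito, Guo, Kim and Marra \cite{EGKM}, in which density, velocity and temperature each require an elliptic problem and a special test function. Elliptic problems also underlie the hypocoercivity theory of \cite{BCMT}. Those methods apply to curved walls, whereas ours uses flatness. Linear equations in a half-space with an absorbing wall are studied in \cite{BMM}.

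Our macroscopic estimate combines three known devices. Even extension is standard for specular reflection; see for instance \cite{GHJO}. The Fourier transform in time and space is the basic tool of velocity averaging \cite{GLPS}. Controlling the macroscopic part over a whole time interval is the idea of space-time Poincar\'e inequalities \cite{AAMN,BLW}. The algebraic fact \eqref{poly} below takes the place of Kawashima's compensating function \cite{Ka} and of Guo's macroscopic equations \cite{G04}. We have not seen this combination used for a diffuse wall.

The passage from $L^2$ to $L^\infty$ is a one-dimensional form of the method of Vidav \cite{Vi} and Guo \cite{G10}. Propagation of Gevrey regularity for the Boltzmann equation goes back to Ukai \cite{Uk}. For Theorem \ref{thm2} we keep two ideas of \cite{CCD}, besides the weights: velocity derivatives are estimated only in $L^\infty$, and one of them is placed on the collision kernel.

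\subsection{Strategy of the proof}

\begin{itemize}
\item Global well-posedness.
\end{itemize}
The energy identity controls the microscopic part of $\hat f$ and the trace $(\bI-P_\gamma)\hat f$. That trace is exactly the jump of the even extension of $\hat f$ across the wall. After a Fourier transform in $(t,x_3)$, the operator $D_k$ becomes multiplication by an affine function of $v$. This multiplication is injective on the finite-dimensional null space of $\cL$, so the macroscopic part is recovered by division. The $L^\infty$ bound comes from a one-dimensional change of variables whose singularity $s^{-1/2}$ is integrable. A single contraction then gives the solution.

\begin{itemize}
\item Analytic regularity in $x_\parallel$ and Gevrey regularity in $v_\parallel$.
\end{itemize}
The linear problem commutes with $\avk^m$. For velocity derivatives we differentiate the equation, and use that collisions commute with translations in $v$. This bounds derivatives of order $n$ by lower ones through a scalar recursion. The formulas of \cite{CCD} for derivatives of all orders of $e^{-\nu t}$ and of the collision kernel are not needed.

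\section{Preliminary}\label{sec:prelim}

\subsection{Notation}

From now on we omit the hats on functions. Suprema are essential suprema. The letters $C,c$ denote positive constants that do not depend on $k$, $T$, the order of differentiation, or $\rho\in(0,\rho_*]$. We write
\[
|h|_2=\|h\|_{L^2_v},\quad |h|_w=\|wh\|_{L^\infty_v},\quad
\|h\|_2=\|h\|_{L^2_{x_3,v}},\quad\|h\|_w=\|wh\|_{L^\infty_{x_3,v}},
\]
and $|h|_{\gamma_+}^2=\int_{v_3<0}|h|^2|v_3|\dd v$ for a trace at $x_3=0$. For this last norm $P_\gamma$ is the orthogonal projection onto the multiples of $\sqrt\mu$. Set
\[
W(t)=(2/\nu_0+t)^{\sigma/2},\qquad\tn{h}=\sup_tW(t)\|h(t)\|_w.
\]
The weight $W$ is comparable to $(1+t)^{\sigma/2}$. Since $1<\sigma<2$,
\begin{equation}\label{W}
W^{-1}\in L^2(0,\infty),\qquad W(t)\le e^{\nu_0s/2}W(t-s)\quad(0\le s\le t).
\end{equation}

\subsection{Basic properties of the operators $\cL$ and $\Gamma$}\label{sec:coll}

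We use the following classical facts; see \cite[Chapter 3]{Gl}. One has $\cL=\nu-K$ and $K=K_2-K_1$, where
\[
\nu h=\Gamma^-(\sqrt\mu,h),\qquad K_1h=\Gamma^-(h,\sqrt\mu),\qquad K_2h=\Gamma^+(h,\sqrt\mu)+\Gamma^+(\sqrt\mu,h).
\]
The function $\nu$ is smooth, $\nu_0\avv\le\nu\le C\avv$ and $|\nabla\nu|\le C$. With $\eta=v-u$ and $q=(|v|^2-|u|^2)/|\eta|$, the kernels of $K_1$ and $K_2$ are
\[
\bk_1=c_1|\eta|e^{-(|v|^2+|u|^2)/4},\qquad\bk_2=c_2|\eta|^{-1}e^{-(|\eta|^2+q^2)/8}.
\]
The operator $\cL$ is self-adjoint on $L^2_v$, with null space $\mathcal N=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\sqrt\mu$. If $\bP$ is the orthogonal projection onto $\mathcal N$, then
\begin{equation}\label{coerc}
\langle\cL h,h\rangle\ge c\,|(\bI-\bP)h|_2^2,\qquad\bP[\Gamma(f,g)+\Gamma(g,f)]=0.
\end{equation}
Both $\cL$ and $\bP$ commute with the reflection $v\mapsto v^*=(v_\parallel,-v_3)$.

\begin{lemma}\label{lem:coll}
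For $j=1,2$,
\begin{gather}
|K_jh|_2+\|K_jh\|_{L^\infty_v}\le C|h|_2,\qquad|K_jh|_w\le C|h|_w,\label{K}\\
|\nu^{-1}\cT^\pm(f,g,h)|_w\le C|f|_w|g|_w|h|_w,\label{Tinf}\\
|\Gamma(f,g)|_2\le C\big(|f|_2|g|_w+|f|_w|g|_2\big).\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
Since $\theta<1/8$, the ratio $w(v)/w(u)=e^{\theta q|\eta|}$ is at most $e^{(|\eta|^2+q^2)/16}$, and also at most $e^{(|v|^2+|u|^2)/8}$. Hence
\begin{equation}\label{kw}
\bk_1\frac{w(v)}{w(u)}\le C|\eta|e^{-|\eta|^2/16},\qquad
\bk_2\frac{w(v)}{w(u)}\le C|\eta|^{-1}e^{-(|\eta|^2+q^2)/16},
\end{equation}
and the same bounds hold without the weights. The right sides are bounded by a function of $\eta$ in $L^1\cap L^2(\R^3)$. This gives \eqref{K}.

Estimate \eqref{Tinf} follows from $w(u')w(v')=w(u)w(v)$ and $\int|v-u|w^{-2}(u)\dd u\le C\nu(v)$.

By the Cauchy--Schwarz inequality and $\avv^2\le\langle u'\rangle^2+\langle v'\rangle^2$,
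\[
|\Gamma^+(f,g)(v)|^2\le C\int_{\R^3}\int_{\mathbb S^2}\big(\langle u'\rangle^2+\langle v'\rangle^2\big)|f(u')g(v')|^2\dd\omega\dd u.
\]
Integrate in $v$. The map $(u,v)\mapsto(u',v')$ preserves measure and $|\avv h|_2\le C|h|_w$, so \eqref{G2} follows for $\Gamma^+$. The same argument without primes treats $\Gamma^-$.
\end{proof}

\subsection{The damped transport equation}\label{sec:transport}

Fix $k$ and let $\Lambda=\nu(v)+ik\cdot v_\parallel$. Put $\tb=x_3/v_3$ if $v_3>0$, and $\tb=\infty$ otherwise. The inflow problem
\begin{equation}\label{inflow}
(D_k+\nu)h=G,\qquad h|_{t=0}=h_0,\qquad h|_{x_3=0,\,v_3>0}=b
\end{equation}
is solved by
\begin{multline}\label{duh}
h(t,x_3,v)=\one_{t<\tb}e^{-\Lambda t}h_0(x_3-tv_3,v)+\one_{t\ge\tb}e^{-\Lambda\tb}b(t-\tb,v)\\
+\int_0^{\min(t,\tb)}e^{-\Lambda s}G(t-s,x_3-sv_3,v)\dd s.
\end{multline}
For $v_3<0$ this formula does not involve $b$. We may therefore compute
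\[
z(t)=\int_{u_3<0}h(t,0,u)\sqrt{\mu(u)}\,|u_3|\dd u
\]
first, and then take $b=c_\mu z\sqrt\mu$. The result is the solution with diffuse reflection, which we denote by $\cS(h_0,G)$. A mild solution of \eqref{fk} is a function with $f=\cS(f_0,Kf+\hat\Gamma(f,f))$ for almost every $k$.

\begin{lemma}\label{lem:tr}
The following hold on any time interval $(0,T)$.
\begin{enumerate}
\item[(a)] The solution of \eqref{inflow} satisfies $\tn{h}\le W(0)\|h_0\|_w+\sup_tW|b|_w+2\tn{\nu^{-1}G}$.
\item[(b)] $\tn{\cS(h_0,G)}\le C(\|h_0\|_w+\tn{\nu^{-1}G})$ and $\|\cS(0,G)(t)\|_w\le C\int_0^t\|G(s)\|_w\dd s$.
\item[(c)] If $|G|\le\one_{|v|\le R}H(t,x_3)$, then $\sup_{t,x_3}W|\cS(0,G)|_2\le CR\sup_tW\|H\|_{L^2_{x_3}}$.
\item[(d)] If $T<\infty$, $h_0\in L^2_{x_3,v}$ and $G\in L^2_{T,x_3,v}$, then $h=\cS(h_0,G)$ satisfies
\[
\|h(T)\|_2^2+\int_0^T\Big(2\|\nu^{1/2}h\|_2^2+|(\bI-P_\gamma)h|^2_{\gamma_+}\Big)\dd t=\|h_0\|_2^2+2\operatorname{Re}\int_0^T\langle G,h\rangle\dd t.
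\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{W}, $W(t)|e^{-\Lambda s}|\le e^{-\nu s/2}W(t-s)$. Together with $\int_0^\infty\nu e^{-\nu s/2}\dd s=2$, this gives (a). For both bounds in (b), use \eqref{duh} with $v_3<0$ to estimate $z$, and then use it again for all $v$.

For (c), extend $H$ by zero to $x_3<0$. The substitution $y=x_3-sv_3$ gives
\[
\int_{|v|\le R}H(t-s,x_3-sv_3)^2\dd v\le\frac{4R^2}{s}\|H(t-s)\|^2_{L^2_{x_3}}.
\]
By Minkowski's inequality, $W(t)$ times the $L^2_v$ norm of the integral in \eqref{duh} is at most
\[
2R\int_0^\infty e^{-\nu_0s/2}s^{-1/2}\dd s\ \sup_tW\|H\|_{L^2_{x_3}}.
\]
Taking $x_3=0$ bounds $W|z|$, and hence the boundary term in \eqref{duh}, in the same way.

For (d), fix $v$ and integrate the derivative of $|h|^2$ along characteristics:
\[
\Big[\|h\|^2_{L^2_{x_3}}\Big]_0^T+\int_0^T\Big(2\nu\|h\|^2_{L^2_{x_3}}-v_3|h(t,0,v)|^2\Big)\dd t=2\operatorname{Re}\int_0^T\!\!\int_0^\infty G\bar h\dd x_3\dd t.
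\]
Integration over $v_3<0$, with $2|Gh|\le\nu|h|^2+\nu^{-1}|G|^2$, shows that $\int_0^T|h|_{\gamma_+}^2\dd t$ is finite. We can then integrate over $v_3>0$. The two boundary terms combine to $|h|_{\gamma_+}^2-|P_\gamma h|_{\gamma_+}^2=|(\bI-P_\gamma)h|^2_{\gamma_+}$.
\end{proof}

\section{Global well-posedness and asymptotic stability in $\R^2\times\R^+$}\label{sec:gwp}

We first fix $k\ne0$, put $\lambda=\min\{1,|k|^2\}$, and study the linear problem
\begin{equation}\label{lin}
(D_k+\cL)f=g,\qquad f=P_\gamma f\quad\text{for }x_3=0,\ v_3>0,\qquad f|_{t=0}=f_0.
\end{equation}
We assume that $\|f_0\|_2$, $\|f_0\|_w$, $\|g\|_{L^2_{T,x_3,v}}$ and $\sup_{t<T}\|\nu^{-1}g\|_w$ are finite for every $T<\infty$. By \eqref{K} and Lemma \ref{lem:tr}(b),(d), the operator $Vf=\cS(0,Kf)$ satisfies
\[
\|Vf(t)\|_w\le C\int_0^t\|f\|_w\dd s,\qquad\|Vf(t)\|_2^2\le C\int_0^t\|f\|_2^2\dd s.
\]
So the series $f=\sum_{n\ge0}V^n\cS(f_0,g)$ converges in both norms, uniformly on bounded time intervals. It solves \eqref{lin}, and by Gr\"onwall's lemma it is the only solution with $\|f(t)\|_w$ locally bounded.

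The next lemma is the main step. Write
\[
\cD(f)=\int_0^T\Big(\|(\bI-\bP)f\|_2^2+|(\bI-P_\gamma)f|^2_{\gamma_+}\Big)\dd t.
\]

\begin{lemma}[\textbf{Macroscopic estimate}]\label{lem:macro}
The solution of \eqref{lin} satisfies
\[
\lambda\int_0^T\|f\|_2^2\dd t\le C\Big(\cD(f)+\|f_0\|_2^2+\|f(T)\|_2^2+\int_0^T\|g\|_2^2\dd t\Big).
\]
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of $\R^3_v$. For $\zeta=(\tau,k,\xi)\in\R^4$ put $l_\zeta(v)=\tau+k\cdot v_\parallel+\xi v_3$. Then
\begin{equation}\label{poly}
|\zeta|\,|\phi|_2\le C\|l_\zeta\phi\|_{L^2(B)}\qquad\text{for all }\zeta\in\R^4,\ \phi\in\mathcal N.
\end{equation}
Indeed, a product of two nonzero polynomials cannot vanish on $B$. So the right side is positive on the compact set $|\zeta|=|\phi|_2=1$, and \eqref{poly} follows by homogeneity.

Extend $f$ to $x_3<0$ by $f(t,x_3,v)=f(t,-x_3,v^*)$, and by zero to $t\notin[0,T]$. Extend $g$ in the same way. For almost every $v$, in the sense of distributions in $(t,x_3)\in\R^2$,
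\[
D_kf=g-\cL(\bI-\bP)f+\delta_{t=0}f_0-\delta_{t=T}f(T)+\delta_{x_3=0}\,v_3J,
\]
where $J(t,v)=f(t,0+,v)-f(t,0+,v^*)$ is the jump across the wall. It is odd in $v_3$. For $v_3<0$ the wall condition gives $f(t,0+,v^*)=P_\gamma f(v)$, so that $J=(\bI-P_\gamma)f$. Therefore
\begin{equation}\label{J}
\|v_3J\|^2_{L^2(B)}\le2|(\bI-P_\gamma)f|^2_{\gamma_+}.
\end{equation}

Let a tilde denote the Fourier transform in $t$, in $x_3$, or in both, with dual variables $\tau$ and $\xi$. Then
\[
il_\zeta\bP\tilde f=-(il_\zeta+\cL)(\bI-\bP)\tilde f+\tilde g+\tilde f_0(\xi)-e^{-i\tau T}\widetilde{f(T)}(\xi)+v_3\tilde J(\tau).
\]
Take the norm in $L^2(B)$. On $B$ we have $|l_\zeta|\le2|\zeta|$, and $\cL$ is bounded from $L^2(\R^3)$ to $L^2(B)$. So \eqref{poly} gives
\[
|\bP\tilde f|_2^2\le C|(\bI-\bP)\tilde f|_2^2+\frac{C}{|\zeta|^2}\Big(|(\bI-\bP)\tilde f|_2^2+|\tilde g|_2^2+|\tilde f_0(\xi)|_2^2+|\widetilde{f(T)}(\xi)|_2^2+\|v_3\tilde J(\tau)\|^2_{L^2(B)}\Big).
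\]
Multiply by $\lambda$ and integrate in $(\tau,\xi)$. For the terms that depend on both variables, use $\lambda\le1$ and $\lambda\le|\zeta|^2$. Each of the last three terms depends on only one variable, and for these we use
\[
\int_\R\frac{\lambda\dd\tau}{|\zeta|^2}\le\frac{\pi\lambda}{|k|}\le\pi,\qquad\int_\R\frac{\lambda\dd\xi}{|\zeta|^2}\le\pi.
\]
Plancherel's theorem and \eqref{J} give the stated bound for $\bP f$. The part $(\bI-\bP)f$ is contained in $\cD(f)$.
\end{proof}

From here on, $L^q_t$ means $L^q(0,\infty)$.

\begin{lemma}[\textbf{Energy estimate with time decay}]\label{lem:L2}
Suppose that $\bP g=0$, and let $e=\|f_0\|_2+\|g\|_{L^2_{t,x_3,v}}$. Then
\[
\sup_t\|f\|_2\le Ce,\qquad\sup_tW\|f\|_2\le C\lambda^{-\sigma/2}e+C\|Wg\|_{L^2_{t,x_3,v}}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=1$ or $\varphi=(1+\kappa\lambda t)^{\sigma/2}$, where $0<\kappa\le1$. Then $h=\varphi f$ solves \eqref{lin} with source $\varphi g+(\varphi'/\varphi)h$, and $0\le\varphi'/\varphi\le\kappa\lambda$. Put
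\[
E=\|f_0\|_2^2+\int_0^T\|\varphi g\|_2^2\dd t,\qquad I=\lambda\int_0^T\|h\|_2^2\dd t.
\]
Since $\langle g,h\rangle=\langle g,(\bI-\bP)h\rangle$, Lemma \ref{lem:tr}(d) and \eqref{coerc} give
\[
\|h(T)\|_2^2+\cD(h)\le C(E+\kappa I).
\]
Lemma \ref{lem:macro} then gives $I\le C(E+\kappa I)$. Fix $\kappa$ small, independently of $k$ and $T$. It follows that $I\le CE$, and so $\varphi(T)^2\|f(T)\|_2^2\le CE$.

The choice $\varphi=1$ proves the first bound. The other choice proves the second, because it satisfies $cW\le\lambda^{-\sigma/2}\varphi\le C(\lambda^{-\sigma/2}+W)$.
\end{proof}

\begin{lemma}[\textbf{$L^\infty$ estimate with time decay}]\label{lem:Linf}
The solution of \eqref{lin} satisfies
\[
\tn{f}\le C\Big(\|f_0\|_w+\tn{\nu^{-1}g}+\sup_tW\|f\|_2\Big).
\]
\end{lemma}

\begin{proof}
Work on a finite time interval. Let $d=\|f_0\|_w+\tn{\nu^{-1}g}$, $M=\tn{f}$ and $N=\sup_{t,x_3}W|f|_2$. All three are finite. For $R\ge1$, write
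\[
f=\cS\big(f_0,\,g+\one_{|v|>R}Kf\big)+\cS\big(0,\,\one_{|v|\le R}Kf\big).
\]
We have $\nu\ge\nu_0R$ for $|v|>R$. By \eqref{K} and Lemma \ref{lem:tr}(b), the first term therefore has norm $\tn{\cdot}$ at most $C(d+M/R)$. In the second term, $|Kf(v)|\le C|f|_2$ by \eqref{K}. Estimating that term once by Lemma \ref{lem:tr}(b) and once by Lemma \ref{lem:tr}(c), we get
\[
M\le C(d+M/R)+C_RN,\qquad N\le C(d+M/R)+CR\sup_tW\|f\|_2.
\]
Fix $R$ in the first inequality so that $M\le C(d+N)$. Insert this in the second inequality, used with a larger $R$, and absorb $N$. The constants do not depend on the time interval.
\end{proof}

We now let $k$ vary. Define Banach spaces of solutions and of sources by the norms
\begin{align*}
\|f\|_Y&=\|Wf\|_{L^1_kL^\infty_tL^2_{x_3,v}}+\int_{\R^2}\tn{f}\dd k+\|f\|_{L^p_kL^\infty_tL^2_{x_3,v}},\\
\|g\|_Z&=\|Wg\|_{L^1_kL^2_{t,x_3,v}}+\int_{\R^2}\tn{\nu^{-1}g}\dd k+\|g\|_{L^p_kL^2_{t,x_3,v}}.
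\end{align*}
Let $\cB(f,h)=\frac12[\hat\Gamma(f,h)+\hat\Gamma(h,f)]$. By \eqref{coerc}, $\bP\cB(f,h)=0$.

\begin{proposition}\label{prop:Y}
If $\bP g=0$, the solution of \eqref{lin} satisfies $\|f\|_Y\le C(\|f_0\|_{Y^0}+\|g\|_Z)$. Moreover, $\|\cB(f,h)\|_Z\le C\|f\|_Y\|h\|_Y$ for all $f,h\in Y$.
\end{proposition}

\begin{proof}
We have $\lambda^{-\sigma/2}\le1+|k|^{-\sigma}\one_{|k|<1}$. The last function lies in $L^{p'}(\R^2)$, where $1/p+1/p'=1$, because $\sigma p'<2$. The first claim now follows from Lemmas \ref{lem:L2} and \ref{lem:Linf} and H\"older's inequality in $k$.

Let $*$ denote convolution in $k$, and let $\varphi=1$ or $\varphi=W$. By \eqref{Tinf}, \eqref{G2} and $W^{-1}\in L^2_t$,
\begin{equation}\label{conv}
\begin{aligned}
\tn{\nu^{-1}\cB(f,h)}&\le C\,\tn{f}*\tn{h},\\
\|\varphi\cB(f,h)\|_{L^2_{t,x_3,v}}&\le C\,\|\varphi f\|_{L^\infty_tL^2_{x_3,v}}*\tn{h}+C\,\tn{f}*\|\varphi h\|_{L^\infty_tL^2_{x_3,v}}.
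\end{aligned}
\end{equation}
Young's inequality gives the second claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\textit{Step 1: existence and uniqueness.}
Let $\Phi(h)$ be the solution of \eqref{lin} with $g=\cB(h,h)$. By Proposition \ref{prop:Y}, there is a constant $C_1$ such that
\begin{equation}\label{contr}
\|\Phi(h)\|_Y\le C_1\big(\|f_0\|_{Y^0}+\|h\|_Y^2\big),\qquad
\|\Phi(h)-\Phi(h')\|_Y\le C_1\|h+h'\|_Y\|h-h'\|_Y.
\end{equation}
If $8C_1^2\delta_0\le1$, then $\Phi$ is a contraction of the ball of radius $2C_1\|f_0\|_{Y^0}$ in $Y$. Its fixed point solves \eqref{fk} and satisfies \eqref{est1}. Any two solutions satisfying \eqref{est1} have norm at most $C\delta_0$ in $Y$. For small $\delta_0$ they coincide, by the second inequality in \eqref{contr}.

\textit{Step 2: positivity.}
The map $\Phi$ preserves the symmetry $h(-k)=\overline{h(k)}$. So the inverse Fourier transform of the fixed point, again called $f$, is real. It satisfies $|wf|\le C\delta_0$ and solves \eqref{feq} along almost every characteristic. The function $\phi=\sqrt\mu+f$ satisfies the same wall condition, is nonnegative at $t=0$, and solves
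\[
\p_t\phi+v\cdot\nabla_x\phi+r\phi=\Gamma^+(\phi,\phi),\qquad r=\Gamma^-(\phi,1)\ge(1-C\delta_0)\nu\ge\nu/2.
\]
Let $\psi=\max\{-\phi,0\}\le|f|$, and let $M(t)$ be the supremum of $w\psi$ up to time $t$. We have $\phi(u')\phi(v')\ge-\psi(u')|\phi(v')|-|\phi(u')|\psi(v')$ and $|\phi|\le\sqrt\mu+|f|$. Hence \eqref{K} and \eqref{Tinf} give
\[
w\Gamma^+(\phi,\phi)\ge-w\big[K_2\psi+\Gamma^+(\psi,|f|)+\Gamma^+(|f|,\psi)\big]\ge-C(1+\delta_0\nu)M(t).
\]
Integration along a characteristic that does not start at the wall yields
\[
w\phi(t)\ge-C\int_0^tM(s)\dd s-C\delta_0M(t).
\]
This covers all velocities with $v_3<0$. By the wall condition, the same bound holds with a larger $C$ at $x_3=0$ for $v_3>0$. A second integration extends it to the remaining characteristics. Thus $M(t)\le C\int_0^tM\dd s+C\delta_0M(t)$. For small $\delta_0$, Gr\"onwall's lemma gives $M=0$, that is, $F=\sqrt\mu\,\phi\ge0$.
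\end{proof}

\section{Global analytic and Gevrey regularity over $\R^2\times\R^+$}\label{sec:gev}

We prove Proposition \ref{prop:Y} in stronger norms and repeat the contraction. Put
\[
[f]_{m,0}=\frac1{m!}\|\avk^mf\|_Y,\qquad
[f]_{m,n}=\frac1{m!\,n!}\max_{|\alpha|=n}\int_{\R^2}\avk^m\tn{\p^\alpha f}\dd k\quad(n\ge1).
\]
Define $[g]^Z_{m,n}$ in the same way from $Z$ and $\tn{\nu^{-1}\p^\alpha g}$, and $[f_0]^0_{m,n}$ from $Y^0$ and $\|\p^\alpha f_0\|_w$. Let
\[
a_{m,n}=\frac{m!\,n!}{\rho}L_{\rho,m,n}=\Big(\frac{16}{\nu_0}\Big)^m\rho^{m+n}(m+2)^2(n+2)^2\frac{m!}{(m+n)!},
\]
and
\[
\|f\|_{Y_\rho}=\sup_{m,n}a_{m,n}[f]_{m,n},\qquad\|g\|_{Z_\rho}=\sup_{m,n}a_{m,n}[g]^Z_{m,n}.
\]
Then $a_{m,n}[f_0]^0_{m,n}\le\rho^{-1}\|f_0\|_{X_\rho}$, and the left side of \eqref{est2} is at most $C\rho\|f\|_{Y_\rho}$.

\begin{lemma}\label{lem:weights}
Let $0<\rho\le\rho_*$. For $m\ge0$ and $n\ge1$,
\begin{equation}\label{a1}
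\frac{2(m+1)}{\nu_0}\,\frac{a_{m,n}}{a_{m+1,n-1}}\le\frac12,\qquad
\sum_{j=1}^n(j+1)\frac{a_{m,n}}{a_{m,n-j}}\le\frac Cn.
\end{equation}
For $m,n\ge0$,
\begin{equation}\label{a2}
\sum_{m_1+m_2=m}\ \sum_{n_1+n_2\le n}\frac{a_{m,n}}{a_{m_1,n_1}a_{m_2,n_2}}\le C.
\end{equation}
\end{lemma}

\begin{proof}
The first quantity in \eqref{a1} equals $\frac18\big(\frac{m+2}{m+3}\big)^2\big(\frac{n+2}{n+1}\big)^2\le\frac9{32}$. The second bound follows from
\[
\frac{a_{m,n}}{a_{m,n-j}}=\rho^j\frac{(n+2)^2}{(n-j+2)^2}\frac{(m+n-j)!}{(m+n)!}\le\frac{\rho_*^j(j+1)^2}{n\,(j-1)!}.
\]
This bound reduces \eqref{a2} to the sum over $n_1+n_2=n$. In that case, comparing factors one by one shows that $\frac{(m+n)!}{m!}\ge\frac{(m_1+n_1)!}{m_1!}\frac{(m_2+n_2)!}{m_2!}$. It remains to apply, in $m$ and in $n$, the inequality
\[
\sum_{m_1+m_2=m}\frac{(m+2)^2}{(m_1+2)^2(m_2+2)^2}\le\sum_{m_1+m_2=m}\Big(\frac1{m_1+2}+\frac1{m_2+2}\Big)^2\le4.\qedhere
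\]
\end{proof}

\begin{lemma}\label{lem:der}
For every $\alpha\in\mathbb Z_+^2$ and $j=1,2$,
\begin{gather}
|\p^\alpha\sqrt\mu|_w\le C|\alpha|!,\label{dmu}\\
\p^\alpha\cT^\pm(f,g,h)=\sum_{\beta^1+\beta^2+\beta^3=\alpha}\frac{\alpha!}{\beta^1!\,\beta^2!\,\beta^3!}\,\cT^\pm(\p^{\beta^1}f,\p^{\beta^2}g,\p^{\beta^3}h),\label{leib}\\
|\nu^{-1}\p_{v_j}Kh|_w+|\nu^{-1}K\p_{v_j}h|_w\le C|h|_w.\label{dK}
\end{gather}
In \eqref{leib}, the coefficients with prescribed orders $|\beta^i|=n_i$ add up to $|\alpha|!/(n_1!\,n_2!\,n_3!)$.
\end{lemma}

\begin{proof}
On the complex polydisc of radius one about $v_\parallel$, the modulus of $\sqrt\mu$ is at most $Ce^{-|v|^2/4+|v|}\le C/w(v)$. Cauchy's inequality gives \eqref{dmu}.

Translating $u$ and $v$ by the same vector translates $u'$ and $v'$ by that vector. So $\cT^\pm$ commutes with simultaneous translation of its three arguments, and \eqref{leib} is Leibniz's rule. The last assertion counts the ways of distributing $|\alpha|$ first-order derivatives among three factors.

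Finally, $|\nabla_{v,u}q|\le C(|v|+|\eta|+|q|)/|\eta|$. Therefore
\[
|\nabla_{v,u}\bk_1|\le C\bk_1\frac{\avv}{|\eta|}(1+|\eta|^2),\qquad
|\nabla_{v,u}\bk_2|\le C\bk_2\frac{\avv}{|\eta|}(1+|\eta|^2+q^2).
\]
By \eqref{kw}, both gradients multiplied by $w(v)/w(u)$ are at most $C\avv|\eta|^{-2}e^{-|\eta|^2/20}$, which is integrable in $\eta$. This proves \eqref{dK}, after an integration by parts in the second term.
\end{proof}

\begin{proposition}\label{prop:G}
Let $0<\rho\le\rho_*$. If $\bP g=0$, the solution of \eqref{lin} satisfies
\[
\|f\|_{Y_\rho}\le C\big(\rho^{-1}\|f_0\|_{X_\rho}+\|g\|_{Z_\rho}\big).
\]
Moreover, $\|\cB(f,h)\|_{Z_\rho}\le C\|f\|_{Y_\rho}\|h\|_{Y_\rho}$ for all $f,h\in Y_\rho$.
\end{proposition}

\begin{proof}
\textit{Step 1: the bilinear estimate.}
Expand $\avk^m\le(\langle k-\ell\rangle+\langle\ell\rangle)^m$ by the binomial theorem. For $n=0$ use \eqref{conv}, and for $n\ge1$ use \eqref{leib}, \eqref{dmu} and \eqref{Tinf}. The factorials in $[\,\cdot\,]_{m,n}$ cancel the binomial and multinomial coefficients, and Young's inequality gives
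\[
[\cB(f,h)]^Z_{m,n}\le C\sum_{m_1+m_2=m}\ \sum_{n_1+n_2\le n}[f]_{m_1,n_1}[h]_{m_2,n_2}.
\]
Now multiply by $a_{m,n}$ and apply \eqref{a2}.

\textit{Step 2: the differentiated equation.}
Assume that $d=\rho^{-1}\|f_0\|_{X_\rho}+\|g\|_{Z_\rho}$ is finite, and let $z$ be the wall flux of $f$ as in Section \ref{sec:transport}. We claim that, for almost every $k$, each $\p^\alpha f$ has finite norm $\tn{\cdot}$ and solves \eqref{inflow} with $h_0=\p^\alpha f_0$, $b=c_\mu z\,\p^\alpha\sqrt\mu$, and source
\[
G_\alpha=\p^\alpha g-i\sum_{j=1}^2\alpha_jk_j\p^{\alpha-e_j}f+K\p^\alpha f-[\p^\alpha,\cL]f.
\]
For $\alpha=0$ this is \eqref{lin} and Proposition \ref{prop:Y}. Suppose that the claim holds up to order $n$, and let $|\alpha|=n$. Then $\tn{\nu^{-1}\p_{v_j}G_\alpha}$ is finite for $j=1,2$. For $K\p^\alpha f$ this follows from \eqref{dK}. The other terms contain at most $n-1$ derivatives of $f$, by \eqref{leib}.

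In \eqref{duh}, neither $\tb$ nor $x_3-sv_3$ depends on $v_\parallel$, so the formula can be differentiated in $v_j$. The derivative solves \eqref{inflow} with the differentiated data and with source
\[
\p_{v_j}G_\alpha-(\p_{v_j}\nu+ik_j)\p^\alpha f=G_{\alpha+e_j}.
\]
Its norm is finite by Lemma \ref{lem:tr}(a). This proves the claim.

\textit{Step 3: the recursion.}
Let $|\alpha|=n\ge1$. Apply Lemma \ref{lem:tr}(a) to $\p^\alpha f$, multiply by $\avk^m/(m!\,n!)$, and integrate in $k$. The terms involving $f$ contribute as follows.
\begin{itemize}
\item The sum over $j$ in $G_\alpha$ gives at most $2\nu_0^{-1}(m+1)[f]_{m+1,n-1}$, because $\nu\ge\nu_0$.
\item The term $K\p^\alpha f$ gives at most $C[f]_{m,n-1}$, by \eqref{dK}.
\item The commutator gives at most $C\sum_{j=1}^n(j+1)[f]_{m,n-j}$, by \eqref{leib}, \eqref{dmu} and \eqref{Tinf}. Here $j$ derivatives fall on the two factors $\sqrt\mu$, and $j+1$ counts the possible pairs of orders.
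\item The boundary value gives at most $C[f]_{m,0}$, by \eqref{dmu} and $W|z|\le C\tn{f}$.
\end{itemize}
Thus
\[
[f]_{m,n}\le C[f_0]^0_{m,n}+2[g]^Z_{m,n}+\frac{2(m+1)}{\nu_0}[f]_{m+1,n-1}+C\sum_{j=1}^n(j+1)[f]_{m,n-j}.
\]
Put $A_n=\sup_ma_{m,n}[f]_{m,n}$. Proposition \ref{prop:Y}, applied to $\avk^mf$, bounds $A_0$. With \eqref{a1} we obtain, for some constant $C_2$,
\[
A_0\le C_2d,\qquad A_n\le C_2d+\Big(\frac12+\frac{C_2}n\Big)\max_{j<n}A_j\quad(n\ge1).
\]
Finitely many iterations give $A_n\le C_3d$ for all $n\le4C_2$, and we may take $C_3\ge4C_2$. For $n>4C_2$ the bracket is at most $3/4$, so the same bound follows by induction. Hence $\|f\|_{Y_\rho}\le C_3d$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
By Proposition \ref{prop:G}, the inequalities \eqref{contr} hold in the Banach space $Y_\rho\subset Y$, with $\rho^{-1}\|f_0\|_{X_\rho}$ in place of $\|f_0\|_{Y^0}$ and with a constant independent of $\rho\le\rho_*$. If $\delta_1$ is small, the iterates $\Phi^n(0)$ therefore converge in $Y_\rho$ to a limit of norm at most $C\rho^{-1}\|f_0\|_{X_\rho}$. They also converge in $Y$ to the solution of Theorem \ref{thm1}, so the two limits agree. This proves \eqref{est2}. Finally, \eqref{est3} follows from $(m+n)!\le2^{m+n}m!\,n!$.
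\end{proof}

\end{document}
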